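\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gr}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Smoothed gradients and lower deviations of Gaussian norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Paouris, Tikhomirov and Valettas on the lower tail of a norm of a Gaussian vector. Each proof tests the norm against the Ornstein--Uhlenbeck average of its gradient. This replaces their constructions of auxiliary seminorms, and neither Ehrhard's inequality nor the Borsuk--Ulam theorem is needed. Two of the theorems come out stronger. The variance-sensitive small ball bound holds with quadratic dependence on the radius, and the bound $2\exp(-cn^{1-C\delta^2})$ holds for every norm in the $\ell$-position or the position of minimal $M$.
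\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a standard Gaussian vector in $\R^n$ and let $f$ be a norm. Concentration of measure gives the same bound for the two tails of $f(G)$, although the lower tail is often much thinner. For the $\ell_\infty$-norm and a fixed $\delta\in(0,1)$, concentration bounds $\Prob\{f(G)\ls\delta\,\E f(G)\}$ by a negative power of $n$, while the true value is $\exp(-n^{1-\delta^2+o(1)})$. Paouris, Tikhomirov and Valettas \cite{PTV} showed that decay of this kind is a general feature of norms in a suitable position. Our purpose is to give simpler proofs of their main results, Theorems 1.1--1.3 of \cite{PTV}. We keep their numbering.

Throughout, $f:\R^n\to[0,\infty)$ is convex, positively homogeneous and not identically zero. We put\footnote{Here $|\cdot|$ is the Euclidean norm, $\gamma_n$ is the law of $G$, $\E h$ abbreviates $\E h(G)$, and $\|\cdot\|_p$ is the $L^p(\gamma_n)$-norm of a function or a vector field. The letters $c,c',C$ denote positive absolute constants, not necessarily the same at each occurrence.}
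\[
a_i(f)=\frac{\E|\partial_if|}{\E f},\qquad
L(f)=\sum_{i=1}^na_i(f)^2,\qquad
\beta(f)=\frac{\Var f(G)}{(\E f)^2},\qquad
\tilde\beta(f)=\frac{\E|\nabla f|^2}{(\E f)^2}.
\]

\begin{theorem}\label{thm:1}
Let $L\gr L(f)$, $\beta=\beta(f)$, $\delta\in(0,1/2)$ and $\tau(\delta)=8\delta^2/(1+4\delta^2)$. For every $\theta\in[\tau(\delta),1]$,
\[
\Prob\{f(G)\ls\delta\,\E f\}\ls
\exp\Big\{-\frac{\delta^2}{18}\Big(\frac1\beta\Big)^{\theta}\Big(\frac1L\Big)^{1-\theta}\Big\}.
\]
\end{theorem}

Since $\beta\ls\tilde\beta$ by the Poincar\'e inequality, the choice $\theta=\tau(\delta)$ gives the first part of \cite[Theorem 1.1]{PTV}. The choice $\theta=2\delta$ gives the second part. It is asked in \cite{PTV} whether the second part holds with $\theta$ of order $\delta^2$, and we see that it does. The original proof of that part combines Talagrand's $L^1$--$L^2$ bound, a differential inequality for the variance, and the deviation inequality of \cite{PV-sdi}, which is derived there from Ehrhard's inequality. Ours takes a few lines from Gaussian concentration and hypercontractivity.

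Bounds in terms of the dimension require a choice of position. A norm $f$ is in the \emph{position of minimal $M$} (for $p=1$), or in the \emph{$\ell$-position} (for $p=2$), if
\begin{equation}\label{eq:pos}
\E\big[f(G)^{p-1}\,\nabla f(G)\otimes G\big]=\frac{\E f^p}{n}\,I.
\end{equation}
Every norm has such a linear image: \eqref{eq:pos} is the first-order condition satisfied by $f\circ T$ when $T$ minimizes $\E f(TG)^p$ over $SL(n)$; see \cite{GM}. A norm is \emph{$1$-unconditional} if it is even in each coordinate. For such a norm the off-diagonal entries in \eqref{eq:pos} vanish by symmetry, so \eqref{eq:pos} is equivalent to the diagonal conditions used in \cite{PTV}. Lastly, $f$ is in the \emph{$w^{1,1}$-position} if $a_1(f)=\dots=a_n(f)$.

\begin{theorem}[Small ball estimates]\label{thm:2}
Let $f$ be a norm on $\R^n$. Suppose that it is in the position of minimal $M$, or in the $\ell$-position, or that it is $1$-unconditional and in the $w^{1,1}$-position. Then
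\[
\Prob\{f(G)\ls\delta\,\E f\}\ls2\exp\big(-cn^{1-64\delta^2}\big),\qquad \delta\in(0,1/2].
\]
In particular, for every norm $f$ there is $T\in GL(n)$ such that $f\circ T$ satisfies this estimate.
\end{theorem}

In \cite{PTV} the exponent $1-C\delta^2$, which is optimal for $\ell_\infty^n$, is obtained for $1$-unconditional norms. In the two classical positions this is done with several auxiliary seminorms and a flow of diagonal matrices. For general norms the exponent there is $1/4-C\delta^2$, and it comes from the Borsuk--Ulam theorem and the Alon--Milman theorem \cite{AM}. Here one entropy argument replaces both proofs. The Dvoretzky-type corollaries in \cite{PTV} are deduced from Theorem 1.2 by the method of \cite{KV}, and we do not repeat that deduction.

\begin{theorem}[Small deviations]\label{thm:3}
Let $f$ be a norm on $\R^n$.
\begin{enumerate}
\item If $f$ is $1$-unconditional and in any of the three positions above, then
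\begin{equation}\label{eq:sd}
\Prob\{f(G)\ls(1-\varepsilon)\E f\}\ls3\exp(-n^{c\varepsilon}),\qquad\varepsilon\in(0,1/2].
\end{equation}
\item For arbitrary $f$ there is $T\in GL(n)$ such that $f\circ T$ satisfies \eqref{eq:sd}.
\end{enumerate}
\end{theorem}

This theorem has the longest proof in \cite{PTV}. A seminorm is built from selected values of the smoothed gradient and is then pruned, one coordinate at a time, until its variance is small. The two-sided concentration estimates of \cite{Tik,PV-dicho} are needed as input. We use neither the construction nor those estimates. We prove directly that the probability in \eqref{eq:sd} is at most $3\exp(-L(f)^{-c\varepsilon})$ for every $f$ (Theorem~\ref{thm:L}), and the position serves only to make $L(f)$ small.

The three proofs start from the same observation. Let $V_r$ be the Ornstein--Uhlenbeck average of $\nabla f$ with correlation $r$. Then $f(x)\gr\langle x,V_r(y)\rangle$ for \emph{all} $x$ and $y$, and $\E\langle G,V_r(G)\rangle=r\,\E f$. Hence any integrable random vector $X$ coupled with $G$ satisfies
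\begin{equation}\label{eq:idea}
\E f(X)\gr r\,\E f(G)-\E\langle G-X,V_r(G)\rangle.
\end{equation}
If the lower tail of $f(G)$ is heavy, then $f(X)$ is small for some $X$ close to $G$, and the last term must be large. On the other hand, smoothing makes that term small. For Theorems~\ref{thm:1} and~\ref{thm:2} we take for $X$ the nearest point of a sublevel set. For Theorem~\ref{thm:3} we take the endpoint of a Brownian motion with drift. Only expectations enter \eqref{eq:idea}, so no exceptional values of $V_r$ have to be removed.

Several ingredients come from earlier work. The use of the vectors $V_r(y)$ as linear minorants of $f$ is due to \cite[\S4]{PTV}. For $r=1$, coupling combined with supporting hyperplanes is the classical route to lower tails of convex functions \cite{BG,Sam}. Chen \cite{Chen} used Brownian drifts to reprove and sharpen the inequality of \cite{PV-sdi}. The choice of $T$ in Theorem~\ref{thm:3} is a shortened form of the dichotomy in \cite{Sch,PV-dicho,PTV}. Among recent related results, Mourtada \cite{Mou} characterizes small ball probabilities, up to constant factors in the radius and the exponent, by local widths and covering numbers. Optimal mean width estimates, which are connected with the case $\delta\approx(\log n)^{-1/2}$ of Theorem~\ref{thm:2}, appear in \cite{PP,Biz}. We do not use these results.

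Sections 2, 3 and 4 prove Theorems~\ref{thm:1}, \ref{thm:2} and~\ref{thm:3}, respectively. The classical tools are stated where they are needed, and no result of \cite{PTV} is assumed.

\section{Small ball estimates in terms of global parameters}

We first recall two standard inequalities for the Gaussian measure and then deduce Theorem~\ref{thm:1}.

\subsection{Concentration and hypercontractivity}

Let $d_A$ be the Euclidean distance to a nonempty closed set $A\subset\R^n$. Maurey's form of Gaussian concentration \cite{Mau} states that $\gamma_n(A)\,\E\exp(d_A^2/4)\ls1$. By Jensen's inequality,
\begin{equation}\label{eq:conc}
\gamma_n(A)\ls\exp\big(-\tfrac14\|d_A\|_2^2\big).
\end{equation}

We write the Ornstein--Uhlenbeck semigroup as
\[
U_rh(x)=\E h\big(rx+\sqrt{1-r^2}\,G\big),\qquad0\ls r\ls1,
\]
and let it act entrywise on vectors and matrices. The operators $U_r$ are self-adjoint, contract every $L^p(\gamma_n)$, and preserve means and convexity. They satisfy $U_sU_r=U_{sr}$ and $\nabla U_rh=rU_r\nabla h$. If $h=\sum_{k\gr0}h_k$ is the Hermite expansion of $h$, grouped by degree, then
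\begin{equation}\label{eq:hermite}
U_rh=\sum_kr^kh_k,\qquad \E\langle\nabla g,\nabla h\rangle=\sum_kk\,\E[g_kh_k],
\end{equation}
the latter for $g,h\in W^{1,2}(\gamma_n)$.

Nelson's theorem \cite{Nel} says that $\|U_rh\|_2\ls\|h\|_{1+r^2}$. By H\"older's inequality the right side is at most $\|h\|_2^\theta\|h\|_1^{1-\theta}$ for $\theta=2r^2/(1+r^2)$, and hence for all larger $\theta\ls1$. Apply this to the coordinates of a vector field $V=(V^1,\dots,V^n)$, square, and sum using H\"older's inequality again. We obtain the familiar estimate (cf.\ \cite[Chapter 5]{Cha} and \cite[\S2.4]{PTV})
\begin{equation}\label{eq:hyper}
\|U_rV\|_2^2\ls\|V\|_2^{2\theta}\Big(\sum_{i=1}^n\|V^i\|_1^2\Big)^{1-\theta},
\qquad\frac{2r^2}{1+r^2}\ls\theta\ls1.
\end{equation}

\subsection{Smoothing the gradient}

The function $f$ is the support function of the compact convex set
\[
K=\{v\in\R^n:\langle x,v\rangle\ls f(x)\text{ for all }x\}.
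\]
Almost everywhere, $\nabla f(x)\in K$ and $\langle x,\nabla f(x)\rangle=f(x)$. Set $V_r=U_r\nabla f$. Since $K$ is convex, $V_r$ takes values in $K$. Since $U_r$ is self-adjoint and multiplies linear functions by $r$, we have $\E\langle G,V_r(G)\rangle=r\,\E\langle G,\nabla f(G)\rangle$. Thus
\begin{equation}\label{eq:key}
\langle x,V_r(y)\rangle\ls f(x)\quad(x,y\in\R^n),\qquad\quad\E\langle G,V_r(G)\rangle=r\,\E f.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Normalize $\E f=1$, and let $A=\{f\ls\delta\}$ and $r=3\delta/2$. Taking for $x$ in \eqref{eq:key} the point of $A$ nearest to $y$, we get $\langle y,V_r(y)\rangle\ls\delta+d_A(y)|V_r(y)|$. Integration in $y$ gives
\[
\delta/2=r-\delta\ls\|d_A\|_2\,\|V_r\|_2.
\]
Now $V_r=U_{2\delta}V_{3/4}$. The coordinates of $V_{3/4}$ have $L^1$-norms at most $a_i(f)$, and by \eqref{eq:hermite},
\[
\|V_{3/4}\|_2^2=\sum_{k\gr1}k\Big(\frac9{16}\Big)^{k-1}\|f_k\|_2^2\ls\frac98\,\beta.
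\]
Hence \eqref{eq:hyper} yields $\|V_r\|_2^2\ls\frac98\beta^\theta L^{1-\theta}$ for $\theta\in[\tau(\delta),1]$. It follows that $\|d_A\|_2^2\gr\frac29\delta^2\beta^{-\theta}L^{\theta-1}$, and \eqref{eq:conc} completes the proof.
\end{proof}

We record two elementary bounds for later use. First, $\Lip(f)=\max_{v\in K}|v|$. For $v\in K$ we have $f\gr\langle\cdot,v\rangle_+$, and $f\gr|\langle\cdot,v\rangle|$ if $f$ is a norm. Taking expectations,
\begin{equation}\label{eq:lip}
\Lip(f)\ls\sqrt{2\pi}\,\E f,\qquad\text{and}\qquad\Lip(f)\ls\sqrt{\pi/2}\,\E f\quad\text{for norms}.
\end{equation}
Second, if $f$ is a $1$-unconditional norm, then $K$ is invariant under changes of signs, so $f(x)\gr\sum_i|x_i|\,|\partial_if(y)|$. Integrating in $y$, and then in $x$, gives
\begin{equation}\label{eq:unc}
\frac{f(x)}{\E f}\gr\sum_ia_i(f)|x_i|,\qquad\quad\sum_ia_i(f)\ls\sqrt{\pi/2}.
\end{equation}

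\section{Small ball estimates in the classical positions}

Condition \eqref{eq:pos} says that the Hessian of $f^p$ is, on average, a multiple of the identity. We use it through the decay of entropy for matrix-valued functions.

\subsection{Entropy of matrix-valued functions}

For a function $H$ on $\R^n$ with positive semidefinite values and entries in $L^2(\gamma_n)$, let
\[
\Ent(H)=\E\tr(H\log H)-\tr\big(\E H\log\E H\big).
\]
The next lemma is known; see \cite{LJL} and also \cite{CHT}. We include the proof, which is the Bakry--\'Emery argument \cite{BE} combined with a convexity property due to Lieb \cite{Lieb}.

\begin{lemma}\label{lem:ent}
For $0<s\ls1$ we have $\Ent(U_sH)\ls s^2\Ent(H)$.
\end{lemma}

\begin{proof}
Let $A$ be positive definite with eigenvalues $\alpha_i$, and let $X$ be symmetric. In an eigenbasis of $A$,
\[
Q(A,X):=\frac{d}{dt}\Big|_{t=0}\tr\big(X\log(A+tX)\big)
=\sum_{i,j}X_{ij}^2\,\frac{\log\alpha_i-\log\alpha_j}{\alpha_i-\alpha_j}
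=\int_0^1\sum_{i,j}\frac{X_{ij}^2}{t\alpha_i+(1-t)\alpha_j}\,dt,
\]
where the quotient means $1/\alpha_i$ if $\alpha_i=\alpha_j$. The last integrand is the supremum, over all real matrices $Y$, of $\langle Y,\,2X-tAY-(1-t)YA\rangle_{\rm HS}$. This expression is linear in $(A,X)$, so $Q$ is jointly convex.

The functional $\Ent$ is continuous in $L^2$, so we may assume $\eta I\preceq H\preceq\eta^{-1}I$ for some $\eta>0$. Put $H_r=U_rH$ and $S(r)=\Ent(H_r)$. Then $S$ is continuous on $[0,1]$ and $S(0)=0$. For $0<r<1$ the function $H_r$ is smooth with bounded derivatives, and $r\partial_rH_r=(\langle x,\nabla\rangle-\Delta)H_r$. Integration by parts gives
\[
rS'(r)=\sum_k\E\tr\big(\partial_k(\log H_r)\,\partial_kH_r\big)=\sum_k\E\,Q(H_r,\partial_kH_r).
\]
By Jensen's inequality,
\[
Q(H_{sr},\partial_kH_{sr})=s^2Q(U_sH_r,U_s\partial_kH_r)\ls s^2\,U_s\big[Q(H_r,\partial_kH_r)\big].
\]
Therefore $S'(sr)\ls sS'(r)$. Integrating over $r\in(0,1)$ we find $S(s)\ls s^2S(1)$.
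\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}

We may assume $\delta<1/8$, since otherwise the bound is trivial for $c\ls\log2$.

\begin{proof}[The $\ell$-position and the position of minimal $M$]
Let \eqref{eq:pos} hold with $p\in\{1,2\}$. Normalize $\E f^p=1$, so that $\E f\ls1$, and put $F=f^p/p$. For $0<r<1$ define
\[
H_r=\frac nr\,D(U_r\nabla F)=\frac n{r^2}\,\nabla^2U_rF,
\]
where $D$ denotes the Jacobian matrix. Then $H_{sr}=U_sH_r$, and $H_r\succeq0$ because $F$ is convex. Integration by parts and \eqref{eq:pos} give $\E H_r=n\,\E[\nabla F(G)\otimes G]=I$. By \eqref{eq:hermite} and \eqref{eq:lip},
\[
\E\tr H_{1/2}^2=n^2\sum_{k\gr1}k4^{1-k}\|(\nabla F)_k\|_2^2\ls n^2\,\E\big[f^{2p-2}|\nabla f|^2\big]\ls2n^2.
\]
Since $\E\tr H_{1/2}=n$, concavity of the logarithm gives $\Ent(H_{1/2})\ls n\log(\frac1n\E\tr H_{1/2}^2)\ls n\log(2n)$. By Lemma~\ref{lem:ent},
\begin{equation}\label{eq:entH}
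\E\tr(H_r\log H_r)\ls4r^2n\log(2n),\qquad0<r\ls1/2.
\end{equation}

Let $\Pi$ be the nearest point map onto the convex set $A=\{f\ls\delta\,\E f\}$, and let $W(x)=x-\Pi(x)=\nabla(\frac12d_A^2)(x)$. Both $W$ and $\Pi$ are monotone and $1$-Lipschitz. Hence $N=DW$ exists almost everywhere, is symmetric, and satisfies $0\preceq N\preceq I$. Consider
\[
\psi(r)=\E\langle W,U_r\nabla F\rangle.
\]
We have $\psi(0)=0$, since $\nabla F$ is odd. Also $\E\langle G,U_r\nabla F(G)\rangle=r$, while $\langle x,\nabla F(y)\rangle\ls\delta f(y)^{p-1}$ for $x\in A$. As $\E f^{p-1}\ls1$, it follows that $\psi(r)\gr r-\delta$. By the mean value theorem and \eqref{eq:hermite}, there is $r\in(0,2\delta)$ with
\begin{equation}\label{eq:half}
\frac12\ls\psi'(r)=\frac1n\,\E\tr(H_rN).
\end{equation}

For $x,\lambda\gr0$ and $y\in[0,1]$, Young's inequality gives
\[
\lambda xy\ls x\log x-x+e^{\lambda y}\ls x\log x-x+1+e^\lambda y.
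\]
Apply this to each pair of eigenvalues of $H_r$ and $N$, and sum with the weights $\langle u_i,v_j\rangle^2$, where $(u_i)$ and $(v_j)$ are the corresponding orthonormal eigenbases. The result is
\[
\lambda\tr(H_rN)\ls\tr(H_r\log H_r-H_r+I)+e^\lambda\tr N.
\]
Take expectations and use \eqref{eq:entH} and \eqref{eq:half} to get $\lambda/2\ls16\delta^2\log(2n)+e^\lambda\,\E\tr N/n$. With $\lambda=2+32\delta^2\log(2n)$ we conclude that
\[
ne^{-\lambda}\ls\E\tr N=\E\langle G,W(G)\rangle\ls\sqrt n\,\|d_A\|_2.
\]
Thus $\|d_A\|_2^2\gr ne^{-2\lambda}\gr\frac12e^{-4}n^{1-64\delta^2}$, and \eqref{eq:conc} applies.
\end{proof}

\begin{proof}[The $w^{1,1}$-position]
Here we follow the short argument of \cite[\S3.1]{PTV}. Let $f$ be $1$-unconditional with $a_i(f)=\alpha/n$ for all $i$. If $\alpha\gr2\delta$, then by \eqref{eq:unc} the probability in question is at most $\Prob\{\sum_i|G_i|\ls n/2\}$. This is at most $e^{-cn}$, since $\E|G_1|>1/2$. If $\alpha<2\delta$, then $L(f)\ls4\delta^2/n$, while $\beta\ls\tilde\beta\ls\pi/2$ by \eqref{eq:lip}. Theorem~\ref{thm:1} with $\theta=\tau(\delta)\ls8\delta^2$ bounds the probability by $\exp(-c\,\delta^{2\theta}n^{1-\theta})$, and $\delta^{2\theta}\gr\delta^{16\delta^2}\gr c'$.
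\end{proof}

\section{Lower small deviations}

This section does not depend on Section 3. We deduce Theorem~\ref{thm:3} from the following estimate, which requires no symmetry and no position.

\begin{theorem}\label{thm:L}
For every $f$ and every $\varepsilon\in(0,1)$,
\[
\Prob\{f(G)\ls(1-\varepsilon)\E f\}\ls3\exp\big(-L(f)^{-c\varepsilon}\big).
\]
\end{theorem}

For very small $\varepsilon$ the nearest point coupling loses a factor $\log(1/L(f))$ in the exponent. We recover it by making the displacement adapted to a Brownian filtration. The displacement at time $s$ is then paired only with a conditional expectation of $V_r$, and conditioning is a further smoothing.

\subsection{An adapted coupling}

Let $(B_s)_{0\ls s\ls1}$ be a standard Brownian motion in $\R^n$ with filtration $(\mathcal F_s)$. For every Lipschitz $F:\R^n\to\R$ there is a bounded adapted process $(u_s)$ such that
\begin{equation}\label{eq:BD}
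-\log\E e^{-F(G)}=\E\Big[F\Big(B_1+\int_0^1u_s\,ds\Big)+\frac12\int_0^1|u_s|^2\,ds\Big].
\end{equation}
This is the equality case of the formula of Bou\'e--Dupuis and Borell \cite{BD,Bor}; see also \cite[Lemma 1]{Chen}. Indeed, $\Phi(s,x)=-\log\E e^{-F(x+\sqrt{1-s}\,G)}$ is continuous, and for $s<1$ it is smooth, with $|\nabla\Phi|\ls\Lip(F)$ and $2\partial_s\Phi+\Delta\Phi=|\nabla\Phi|^2$. Solve $dX_s=dB_s+u_s\,ds$ with $X_0=0$ and $u_s=-\nabla\Phi(s,X_s)$. By It\^o's formula $\Phi(s,X_s)+\frac12\int_0^s|u_t|^2\,dt$ is a martingale, which gives \eqref{eq:BD}.

\begin{proposition}\label{prop:adapted}
Let $\E f=1$ and $0<a<r<1$. Then
\[
\Prob\{f(G)\ls a\}\ls\exp\Big(-\frac{(r-a)^2}{2\sigma^2}\Big),\qquad\text{where}\quad\sigma^2=\int_0^1\|V_{r\sqrt s}\|_2^2\,ds.
\]
\end{proposition}

\begin{proof}
Let $Y_s=\E[V_r(B_1)\mid\mathcal F_s]=V_{r\sqrt s}(B_s/\sqrt s)$, so that $\int_0^1\E|Y_s|^2\,ds=\sigma^2$. Apply \eqref{eq:BD} to $F=\lambda f$ with $\lambda>0$, and bound $f$ from below by $\langle\cdot,V_r(B_1)\rangle$. Since $u$ is adapted, \eqref{eq:key} gives
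\[
-\log\E e^{-\lambda f(G)}\gr\lambda r+\int_0^1\E\Big[\lambda\langle u_s,Y_s\rangle+\frac12|u_s|^2\Big]\,ds\gr\lambda r-\frac{\lambda^2\sigma^2}2.
\]
Now use Markov's inequality with $\lambda=(r-a)/\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Normalize $\E f=1$ and write $L(f)=e^{-\kappa}$. We may assume $\kappa>0$, because $3/e>1$.

We first show that $b=\Lip(f)$ satisfies $b^2\ls C/\kappa$. Choose a unit vector $\xi$ with $b\xi\in K$, and write $G=G'+g\xi$ with $g=\langle G,\xi\rangle$. By convexity,
\[
g\,\langle\nabla f(G),\xi\rangle\gr f(G)-f(G')\gr bg-f(G').
\]
So $\langle\nabla f(G),\xi\rangle\gr b-\frac b2f(G')$ on the event $\{g\gr2/b\}$. This event is independent of $G'$, and $\E f(G')\ls1$ by Jensen's inequality. Hence
\[
e^{-\kappa/2}\gr\sum_i|\xi_i|\,a_i(f)\gr\E|\langle\nabla f,\xi\rangle|\gr\frac b2\,\Prob\{g\gr2/b\}\gr e^{-C/b^2},
\]
where the last step uses $b\ls\sqrt{2\pi}$. This proves the bound on $b$.

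Apply \eqref{eq:hyper} to $\nabla f$ with correlation $\rho$ and $\theta=(1+\rho^2)/2$. Since $b^2\ls C/\kappa$ and $e^{-\kappa}\ls(2/\kappa)e^{-\kappa/2}$, we get
\[
\|V_\rho\|_2^2\ls b^{2\theta}e^{-\kappa(1-\theta)}\ls\frac C\kappa\,e^{-\kappa(1-\rho^2)/4}.
\]
For $r=1-\varepsilon/2$ we have $r\gr1/2$ and $1-r^2\gr\varepsilon/2$, and therefore
\[
\sigma^2\ls\frac C\kappa\int_0^1e^{-\kappa(1-r^2s)/4}\,ds\ls\frac{16C}{\kappa^2}\,e^{-\varepsilon\kappa/8}.
\]
With $t=\varepsilon\kappa$, Proposition~\ref{prop:adapted} gives $\Prob\{f(G)\ls1-\varepsilon\}\ls\exp(-c't^2e^{t/8})$. Choose $c\in(0,1/8]$ with $e^{c/\sqrt{c'}}\ls\log3$. If $c't^2\gr1$, the probability is at most $\exp(-e^{ct})$. If $c't^2<1$, then $3\exp(-e^{ct})\gr1$. Since $e^{ct}=L(f)^{-c\varepsilon}$, we are done.
\end{proof}

\subsection{Bounding the parameter $L$}

It remains to make $L$ polynomially small. We use
\begin{equation}\label{eq:split}
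L(f)\ls\max_ia_i(f)\cdot\sum_ia_i(f).
\end{equation}

\begin{lemma}\label{lem:max}
If a norm $h$ on $\R^m$ satisfies $\E[G_i\,h\,\partial_ih]=\E h^2/m$ for all $i$, then $\max_ia_i(h)\ls2/\sqrt m$.
\end{lemma}

\begin{proof}
As a function of $x_i$, $h$ is convex and nonnegative, so the distributional derivative of $h\,\partial_ih$ is at least $(\partial_ih)^2$. Gaussian integration by parts gives $\E(\partial_ih)^2\ls\E[G_i\,h\,\partial_ih]=\E h^2/m$. By the Poincar\'e inequality and \eqref{eq:lip}, $\E h^2\ls(1+\pi/2)(\E h)^2$.
\end{proof}

\begin{proposition}\label{prop:unc}
If $f$ is a $1$-unconditional norm in one of the three positions, then $L(f)\ls Cn^{-1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:unc} and \eqref{eq:split} it suffices to show $\max_ia_i(f)\ls2/\sqrt n$. In the $w^{1,1}$-position this follows from \eqref{eq:unc}, and in the $\ell$-position from Lemma~\ref{lem:max}. In the position of minimal $M$ we argue as in \cite{PV-dicho}. We have $x_i\partial_if=|x_i|\,|\partial_if|$, and $|\partial_if|$ is a nondecreasing function of $|x_i|$. Chebyshev's association inequality gives $\sqrt{2/\pi}\,\E|\partial_if|\ls\E[G_i\partial_if]=\E f/n$.
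\end{proof}

For general norms we need two classical facts.
\begin{itemize}
\item The Dvoretzky--Rogers lemma \cite{DR}: every norm on $\R^n$ has an invertible linear image $f$ with $f\ls|\cdot|$ and $f(e_i)\gr1/2$ for $i\ls\lceil n/2\rceil$.
\item The contraction principle \cite[Theorem 4.12]{LT}: if $K\subset\R^n$ is bounded, the $\epsilon_i$ are independent symmetric signs, and the $\varphi_i:\R\to\R$ are $1$-Lipschitz with $\varphi_i(0)=0$, then $\E\sup_{v\in K}|\sum_i\epsilon_i\varphi_i(v_i)|\ls2\,\E\sup_{v\in K}|\sum_i\epsilon_iv_i|$.
\end{itemize}
The random choice of coordinates below is taken from Talagrand's proof \cite{Tal} of the Alon--Milman theorem.

\begin{proposition}\label{prop:gen}
For every norm $f$ on $\R^n$ there is $T\in GL(n)$ with $L(f\circ T)\ls Cn^{-1/6}$.
\end{proposition}

\begin{proof}
Let $f$ be as in the Dvoretzky--Rogers lemma, and put $m=\lceil n/2\rceil$ and $M=\E f$. By Jensen's inequality $M\gr f(e_1)\E|G_1|\gr1/\sqrt{2\pi}$. Since $L(f)\ls\tilde\beta(f)\ls M^{-2}$, we may assume $M\ls n^{1/12}$.

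\emph{Choice of coordinates.} Let $\eta_1,\dots,\eta_m$ be independent $\{0,1\}$-valued variables with mean $q=m^{-1/2}$. Put $J=\{i:\eta_i=1\}$ and $w=\max_{v\in K}\sum_{i\in J}|v_i|$. For $v\in K$ we have $q\sum_{i\ls m}|v_i|\ls|v|\ls1$. Symmetrization, contraction with $\varphi_i(t)=\eta_i|t|$, and Jensen's inequality give in turn
\[
\E w\ls1+2\,\E\sup_{v\in K}\Big|\sum_{i\ls m}\epsilon_i\eta_i|v_i|\Big|
\ls1+4\,\E f\Big(\sum_{i\ls m}\epsilon_ie_i\Big)\ls1+4\sqrt{\pi/2}\,M\ls8M.
\]
So $\Prob\{w>72M\}\ls1/9$. As $\E|J|=\sqrt m$ and $\E|J|^2\ls2m$, the Paley--Zygmund inequality gives $\Prob\{|J|\gr\sqrt m/2\}\gr1/8$. We may therefore fix $J$ with $|J|\gr\sqrt m/2$ and $w\ls72M$.

\emph{Choice of weights.} Consider diagonal matrices $\Lambda$ with entries $\lambda_i=0$ for $i\notin J$, $\lambda_i>0$ for $i\in J$, and $\prod_{i\in J}\lambda_i=1$. By Jensen's inequality,
\begin{equation}\label{eq:coercive}
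\E f(\Lambda G)\gr\max_i\lambda_i/\sqrt{2\pi}.
\end{equation}
Hence $\E f(\Lambda G)^2$ attains its minimum at some $\Lambda$. Put $h=f\circ\Lambda$. At the minimum the numbers $\E[G_i\,h\,\partial_ih]$, $i\in J$, are equal, and their sum is $\E h^2$. Lemma~\ref{lem:max}, applied in $\R^J$, gives $\max_ia_i(h)\ls2|J|^{-1/2}\ls Cn^{-1/4}$. Moreover $\nabla h\in\Lambda K$, so $\sum_i|\partial_ih|\ls w\max_i\lambda_i$, and \eqref{eq:coercive} gives $\sum_ia_i(h)\ls CM$. By \eqref{eq:split},
\[
L(h)\ls CMn^{-1/4}\ls Cn^{-1/6}.
\]

Finally, the matrices $T_k=\Lambda+I/k$ are invertible. The convex functions $f\circ T_k$ are uniformly Lipschitz and converge pointwise to $h$. At each point, any limit of their gradients is a subgradient of $h$, so the gradients converge to $\nabla h$ almost everywhere. Thus $L(f\circ T_k)\to L(h)$, and we take $T=T_k$ with $k$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}

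By Proposition~\ref{prop:unc} in the first case, and Proposition~\ref{prop:gen} in the second, the norm under consideration has $L\ls Cn^{-1/6}$. If $n\gr C^{12}$, then $L\ls n^{-1/12}$ and Theorem~\ref{thm:L} gives \eqref{eq:sd}. If $n<C^{12}$, the right side of \eqref{eq:sd} is at least $1$ once the absolute constant $c$ is small enough. \qed

\end{document}
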